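\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{indentfirst}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\T}{\mathbf T}
\newcommand{\Pw}{\mathbf P}
\newcommand{\Ew}{\mathbf E}
\newcommand{\PGW}{\mathbf P_{\mathrm{GW}}}
\newcommand{\EGW}{\mathbf E_{\mathrm{GW}}}

\title{A short proof of the Gumbel law for the cover time of $\lambda$-biased walk on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of Bai's theorem that, for $\lambda>1$, the cover time of the $\lambda$-biased walk on the first $n$ generations of a supercritical Galton-Watson tree has Gumbel fluctuations. By Poisson thinning, the covering problem reduces to the probability that two given vertices are both unvisited, and this probability is explicit. No Gaussian free field, Ray-Knight theorem or distribution of local times is needed.
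\end{abstract}

\section{Introduction}

\subsection{The model}

Let $\T$ be a Galton-Watson tree with root $\varnothing$, law $\PGW$, and offspring distribution $\mu$ of mean $m$. We write $|x|$ for the generation of a vertex $x$, $\overleftarrow x$ for its parent, $x\preceq y$ if $x$ is $y$ or an ancestor of $y$, and $x\wedge y$ for the last common ancestor of $x$ and $y$. Set
\[
\T_n=\{x\in\T:|x|\le n\},\quad \T_n^v=\{x\in\T_n:v\preceq x\},\quad Z_n=\#\{x\in\T:|x|=n\}.
\]
An extra vertex $\rho\notin\T$ serves as the parent of $\varnothing$.

The $\lambda$-biased walk $(X(s))_{s\ge0}$ is the following continuous time Markov chain on $\T_n\cup\{\rho\}$. From $\rho$ it jumps to $\varnothing$ at rate $1$. From a vertex $x$ with $\nu_x$ children in $\T_n$ (so $\nu_x=0$ if $|x|=n$), it jumps to $\overleftarrow x$ at rate $\lambda/(\lambda+\nu_x)$ and to each child at rate $1/(\lambda+\nu_x)$. Given $\T_n$, its law when started at $x$ is $\Pw_x$, with expectation $\Ew_x$. We drop the subscript when $x=\rho$.

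Our assumptions are those of \cite{Bai}:
\begin{equation}\tag{{\bf H}}
\lambda>1,\qquad m>1,\qquad \sum_{k\ge0}k^2\mu_k<\infty .
\end{equation}
We use one classical fact on branching processes \cite[Section I.6]{AN}: under ({\bf H}), the martingale $Z_n/m^n$ converges almost surely and in $L^2$ to a limit $W$, and $W>0$ almost surely on the survival event $\mathcal S$.

\paragraph{Conventions:}
\begin{enumerate}
\item Limits are taken as $n\to\infty$. Constants in $O(\cdot)$ do not depend on $n$. In statements about a fixed tree they may depend on that tree.
\item We write
\[
r_n=\sum_{i=0}^n\lambda^i,\qquad s_n=\sum_{i=0}^n\frac{Z_i}{\lambda^i},\qquad c_n=n\log m+\log W,\qquad \ell=\lfloor\sqrt n\rfloor .
\]
\item For $x,y\in\T_n$ we put $\theta_{xy}=r_{|x\wedge y|}/r_n$. Since $r_{k+1}\ge\lambda r_k$,
\begin{equation}\label{theta}
\theta_{xy}\le\lambda^{|x\wedge y|-n}.
\end{equation}
The pair $(x,y)$ is called \emph{close} if $|x\wedge y|\ge n-\ell$, and \emph{far} otherwise.
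\end{enumerate}

\subsection{Main results}

Let $T_n^{cov}$ be the first time at which the walk has visited every vertex of $\T_n$. We prove the following result, which is Theorem 1.1 of \cite{Bai}.

\begin{thm}[Bai]\label{main}
Assume {\rm({\bf H})}, and let
\[
b_n=
\begin{cases}
\displaystyle\frac{2\lambda^{n+1}}{\lambda-1}\sum_{i=0}^\infty\frac{Z_i}{\lambda^i}&\text{if }\lambda>m,\\[3ex]
\displaystyle\frac{2m^{n+1}}{m-1}\sum_{i=0}^n\frac{Z_i}{m^i}&\text{if }\lambda=m,\\[3ex]
\displaystyle\frac{2Wm^{n+1}}{(\frac m\lambda-1)(\lambda-1)}&\text{if }1<\lambda<m.
\end{cases}
\]
For $\PGW(\cdot\,|\,\mathcal S)$-almost every tree and every $u\in\mathbb R$,
\[
\Pw\left(\frac{T_n^{cov}}{b_n}-n\log m-\log W\le u\right)\longrightarrow e^{-e^{-u}}.
\]
\end{thm}

\begin{rmk}
For $\lambda=m$, the statement in \cite{Bai} has $\sum_{i\le n}Z_i$ in place of $\sum_{i\le n}Z_i/m^i$. This is a misprint, already pointed out by Croydon \cite{Croydon}. The form above is the one that follows from \cite[Proposition 4.2]{Bai}.
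\end{rmk}

\subsection{Related works}

On the binary tree, the limit law of the cover time was found for $\lambda=1$ by Cortines, Louidor and Saglietti \cite{CLS} and by Dembo, Rosen and Zeitouni \cite{DRZ}, and for $\lambda<1$ by Croydon \cite{Croydon}.

The only earlier proof of Theorem \ref{main} that we know is Bai's \cite{Bai}. It first controls all local times in a generation $n-c\log n$, using the second Ray-Knight theorem and the maximum of the Gaussian free field. Conditionally on these local times, it uses compound Poisson tail bounds to show that the unvisited vertices lie in different subtrees, and then takes a Poisson limit over the subtrees. We replace these three steps by Lemma \ref{cover} and one exact formula. We keep from \cite{Bai} the division into excursion time and real time, the count of close pairs, the union bound for the early generations, and the way the variance is split in Section \ref{real}.

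The work closest in method is that of Belius \cite{Belius} on covering by random interlacements. The analogue of our formula (\ref{twopoint}) is used there, and it is also summed separately over near and distant pairs. Belius then conditions on the uncovered set at an earlier level, which has to be shown to be well separated and of typical size. Lemma \ref{cover} makes such a step unnecessary.

The inequality in Lemma \ref{cover} is not new. It is an instance of the covariance bounds for positively associated variables that go back to Lebowitz \cite{Lebowitz}; see also Boutsikas and Koutras \cite{BK}. Our direct proof adds one point at a time, as in the proof of Janson's inequality by Boppana and Spencer \cite{BS}, and uses a monotone coupling of the kind familiar from the Stein-Chen method \cite{BHJ}.

\subsection{Proof outline}

The walk alternates between stays at $\rho$, which are exponential of mean $1$, and \emph{excursions}, which are copies of the walk started at $\varnothing$ and stopped on reaching $\rho$. All these pieces are independent.

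\begin{defn}
Let $D_1,D_2,\dots$ be the durations of the excursions. For $t>0$, let $N(t)$ be the number of excursions made before the total time spent at $\rho$ (the excursion time) exceeds $t$. The corresponding real time is
\[
\tau_n(t)=t+D_1+\dots+D_{N(t)}.
\]
\end{defn}

Thus $N(t)$ is Poisson with mean $t$ and independent of the excursions, and
\begin{equation}\label{clock}
\{T_n^{cov}\le\tau_n(t)\}=\{\text{the first $N(t)$ excursions cover }\T_n\}.
\end{equation}
For $u\in\mathbb R$ we consider the excursion time
\[
t_n^u=r_n(c_n+u),
\]
always with $n$ so large that $t_n^u>0$.

Section \ref{prelim} contains three short lemmas. In Section \ref{exc} we show that the event (\ref{clock}) at $t=t_n^u$ has probability tending to $e^{-e^{-u}}$. In Section \ref{real} we replace $\tau_n(t_n^u)$ by its mean and conclude. In both steps the error is a sum over pairs of vertices. It is small because $\theta_{xy}\le\lambda^{-\ell}$ for far pairs, while close pairs are few.

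\section{Preliminaries}\label{prelim}

\subsection{The trees}

Let $Q_n=\sum_{|v|=n-\ell}(\#\T_n^v)^2$ be the number of close pairs.

\begin{lem}\label{tree}
Under {\rm({\bf H})}, $\PGW(\cdot\,|\,\mathcal S)$-almost every tree satisfies
\begin{equation}\label{typical}
0<W<\infty,\qquad Z_n=Wm^n+O(nm^{n/2}),\qquad Q_n=O(n^2m^{n+\ell}).
\end{equation}
\end{lem}

\begin{proof}
The increments $Z_{i+1}/m^{i+1}-Z_i/m^i$ are orthogonal, with variances $m^{-i-2}\mathrm{Var}(\mu)$. Hence
\[
\EGW\big[(Z_n-Wm^n)^2\big]=O(m^n),\qquad \|Z_n\|_{L^2}=O(m^n).
\]
By the branching property and the triangle inequality in $L^2$,
\[
\EGW[Q_n]=m^{n-\ell}\,\|Z_0+\dots+Z_\ell\|_{L^2}^2=O(m^{n+\ell}).
\]
So the series $\sum_n(Z_n-Wm^n)^2/(n^2m^n)$ and $\sum_nQ_n/(n^2m^{n+\ell})$ have finite means, and their terms are almost surely bounded.
\end{proof}

From now on we fix a tree satisfying (\ref{typical}).

\subsection{The excursions}

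Let $H_y=\inf\{s\ge0:X(s)=y\}$, and let $\pi$ be the measure on $\T_n$ given by $\pi(y)=(\lambda+\nu_y)\lambda^{-|y|-1}$. Since $\pi(y)$ is the sum of $\lambda^{-|z|}$ over $z=y$ and the children $z$ of $y$,
\begin{equation}\label{mass}
\pi(\T_n^v)=2\sum_{z\in\T_n^v}\lambda^{-|z|}-\lambda^{-|v|},\qquad\text{and in particular}\quad\pi(\T_n)=2s_n-1.
\end{equation}

The next lemma is the usual gambler's ruin computation.

\begin{lem}\label{ruin}
For $x,y\in\T_n$,
\[
\Pw_x(H_y<H_\rho)=\frac{r_{|x\wedge y|}}{r_{|y|}},\qquad
G(x,y):=\Ew_x\int_0^{H_\rho}\mathbf 1_{\{X(s)=y\}}\,ds=r_{|x\wedge y|}\,\pi(y).
\]
An excursion visits $y$ with probability $1/r_{|y|}$. If $x\ne y$ are both in generation $n$, it visits at least one of them with probability $\frac{2}{r_n(1+\theta_{xy})}$.
\end{lem}

\begin{proof}
Fix $y$, and let $g(x)=r_{|x\wedge y|}$ and $g(\rho)=0$. Then $g(x)-g(\overleftarrow x)=\lambda^{|x|}\mathbf 1_{\{x\preceq y\}}$, so the generator of the walk applied to $g$ at $x\in\T_n$ equals
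\[
\frac{-\lambda\cdot\lambda^{|x|}\mathbf 1_{\{x\preceq y\}}+\lambda^{|x|+1}\mathbf 1_{\{x\preceq y,\,x\ne y\}}}{\lambda+\nu_x}=-\frac{\mathbf 1_{\{x=y\}}}{\pi(y)}.
\]
Hence $g(X(t))+\pi(y)^{-1}\int_0^t\mathbf 1_{\{X(s)=y\}}ds$ is a martingale up to the integrable time $H_\rho$. Stopping it at $\min(H_y,H_\rho)$ and at $H_\rho$ gives the two displayed formulas. The first one with $x=\varnothing$ gives the probability $1/r_{|y|}$.

For the last claim, let $a_x$ (resp.\ $a_y$) be the probability that an excursion visits $\{x,y\}$ and does so first at $x$ (resp.\ $y$). The strong Markov property gives
\[
1/r_n=a_x+\theta_{xy}a_y,\qquad 1/r_n=a_y+\theta_{xy}a_x.
\]
Adding these equations yields the value of $a_x+a_y$.
\end{proof}

\subsection{A covering inequality}

\begin{lem}\label{cover}
Take a Poisson number of i.i.d.\ random subsets of a finite set $A$, the number being independent of the subsets. Let $U_x$ be the event that none of them contains $x$, and suppose that $\mathbb P(U_x)=p$ for all $x\in A$. Then
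\[
0\le\mathbb P(A\text{ is covered})-(1-p)^{\#A}\le\sum_{\{x,y\}\subseteq A,\ x\ne y}\big(\mathbb P(U_x\cap U_y)-p^2\big).
\]
\end{lem}

\begin{proof}
For $B\subseteq A$, let $C_B$ be the event that $B$ is covered. Fix $x\in A\setminus B$. Discard the random sets that contain $x$, and define $C_B'$ and $U_y'$ like $C_B$ and $U_y$ using only the remaining sets. By Poisson thinning, the primed events are independent of $U_x$. On $U_x$ they coincide with the unprimed ones. Therefore
\[
\mathbb P(U_x\cap C_B)=p\,\mathbb P(C_B'),\qquad \mathbb P(U_x\cap U_y)=p\,\mathbb P(U_y').
\]
Since $C_B'\subseteq C_B$, the first identity gives
\[
\mathbb P(C_{B\cup\{x\}})-(1-p)\mathbb P(C_B)=p\,\mathbb P(C_B\setminus C_B')\ge0.
\]
Since $C_B\setminus C_B'\subseteq\bigcup_{y\in B}(U_y'\setminus U_y)$ and $U_y\subseteq U_y'$, the second gives
\[
p\,\mathbb P(C_B\setminus C_B')\le\sum_{y\in B}\big(\mathbb P(U_x\cap U_y)-p^2\big).
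\]
The lemma follows by induction, adding the points of $A$ one at a time.
\end{proof}

\section{Excursion time}\label{exc}

\begin{prop}\label{gumbel}
For every $u\in\mathbb R$, we have $\Pw\big(T_n^{cov}\le\tau_n(t_n^u)\big)\to e^{-e^{-u}}$.
\end{prop}

\begin{proof}
Write $t=t_n^u$ and
\[
p=e^{-t/r_n}=\frac{e^{-u}}{Wm^n},\qquad\text{so that}\quad Z_np\to e^{-u}.
\]
Let $U_x$ be the event that the first $N(t)$ excursions all miss $x$. A set that one excursion visits with probability $a$ is missed by all of them with probability $e^{-ta}$. So Lemma \ref{ruin} gives, for $x\ne y$ in generation $n$,
\begin{equation}\label{twopoint}
\Pw(U_x)=p,\qquad \Pw(U_x\cap U_y)=p^{2/(1+\theta_{xy})}.
\end{equation}
For $|x|<n$ it gives $\Pw(U_x)=p^{r_n/r_{|x|}}\le p^\lambda$. Hence $\T_{n-1}$ is covered except with probability $O(m^np^\lambda)=o(1)$, and by (\ref{clock}) only generation $n$ matters.

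Apply Lemma \ref{cover} to the subsets of generation $n$ visited by the excursions. As $(1-p)^{Z_n}\to e^{-e^{-u}}$, it remains to check that
\[
\sum_{|x|=|y|=n,\ x\ne y}\big(p^{2/(1+\theta_{xy})}-p^2\big)\longrightarrow0.
\]
By (\ref{theta}), every pair in this sum has $\theta_{xy}\le1/\lambda$. So the close pairs contribute at most
\[
Q_n\,p^{2\lambda/(\lambda+1)}=O\Big(n^2m^{\ell-\frac{\lambda-1}{\lambda+1}n}\Big)\longrightarrow0.
\]
For far pairs, $2/(1+\theta_{xy})\ge2-2\lambda^{-\ell}$. So they contribute at most
\[
(Z_np)^2\big(p^{-2\lambda^{-\ell}}-1\big),
\]
which tends to $0$ because $\lambda^{-\ell}\log(1/p)=O(n\lambda^{-\ell})\to0$.
\end{proof}

\section{From excursion time to real time}\label{real}

\begin{lem}\label{time}
For every $u\in\mathbb R$, we have $\dfrac{\tau_n(t_n^u)}{2s_nr_n}-c_n\to u$ in probability.
\end{lem}

\begin{proof}
By Lemma \ref{ruin}, $G(\varnothing,x)=\pi(x)$, so $\Ew[D_1]=2s_n-1$ by (\ref{mass}). Writing $H_\rho^2=2\int_0^{H_\rho}(H_\rho-s)\,ds$ and using the Markov property at time $s$, we get Kac's second moment formula
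\[
\Ew[D_1^2]=2\sum_{x,y\in\T_n}G(\varnothing,x)G(x,y)=2r_n\sum_{x,y\in\T_n}\pi(x)\pi(y)\theta_{xy}.
\]
Since $\tau_n(t)-t$ is compound Poisson, $\tau_n(t)$ has mean $2s_nt$ and variance $t\,\Ew[D_1^2]$. The variable in the lemma therefore has mean $u$ and variance
\[
2(c_n+u)\sum_{x,y\in\T_n}\frac{\pi(x)}{2s_n}\,\frac{\pi(y)}{2s_n}\,\theta_{xy}.
\]
The far pairs contribute at most $\lambda^{-\ell}$ to this sum. For $|v|=n-\ell$, (\ref{mass}) gives $\pi(\T_n^v)\le2\lambda^{\ell-n}\#\T_n^v$. As $s_n\ge\lambda^{-n}Z_n$ and $\theta_{xy}\le1$, the close pairs contribute at most
\[
\sum_{|v|=n-\ell}\left(\frac{\pi(\T_n^v)}{2s_n}\right)^2\le\frac{\lambda^{2\ell}Q_n}{Z_n^2}=O\big(n^2\lambda^{2\ell}m^{\ell-n}\big).
\]
Both bounds are $o(1/n)$ and $c_n=O(n)$, so the variance tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_n=T_n^{cov}/(2s_nr_n)-c_n$. By Lemma \ref{time}, for every $\epsilon>0$,
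\[
\Pw\big(T_n^{cov}\le\tau_n(t_n^{u-\epsilon})\big)-o(1)\le\Pw(Y_n\le u)\le\Pw\big(T_n^{cov}\le\tau_n(t_n^{u+\epsilon})\big)+o(1).
\]
Applying Proposition \ref{gumbel} and letting $\epsilon\to0$, we obtain $\Pw(Y_n\le u)\to e^{-e^{-u}}$ for all $u$. Now
\[
\frac{T_n^{cov}}{b_n}-c_n=Y_n+\left(\frac{2s_nr_n}{b_n}-1\right)(Y_n+c_n)
\]
and $c_n=O(n)$, so it is enough to show that $2s_nr_n/b_n\to1$ exponentially fast. We have $r_n=\frac{\lambda^{n+1}}{\lambda-1}(1-\lambda^{-n-1})$, which settles the case $\lambda=m$. In the other two cases we also use (\ref{typical}). If $\lambda>m$, it gives
\[
s_n=\sum_{i=0}^\infty\frac{Z_i}{\lambda^i}+O\big((m/\lambda)^n\big).
\]
If $\lambda<m$, it gives
\[
s_n=\frac{W(m/\lambda)^{n+1}}{m/\lambda-1}+O\big(n^2\max(1,\sqrt m/\lambda)^n\big),
\]
where $\max(1,\sqrt m/\lambda)<m/\lambda$. In both cases the relative error is exponentially small, which completes the proof.
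\end{proof}

\end{document}
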